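\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\cfr}{\mathfrak{c}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kden}{\mathcal{K}_{\mathrm{dense}}}
\newcommand{\Rden}{\mathcal{R}_{\mathrm{dense}}}
\newcommand{\DCF}{\mathsf{DCF}}
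\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\CODF}{\mathsf{CODF}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Haystacks of partial differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson proved that the ring of meromorphic functions on dense open subsets of $\Cb$ becomes a saturated differentially closed field modulo any maximal ideal. We extend this to $m$ variables and to every complete, non-trivially valued field $k$ with a countable dense subset. If $k$ is algebraically closed, of any characteristic, each quotient is the saturated existentially closed field of size continuum with $m$ commuting (Hasse) derivations. For every other $k$, the saturation of all quotients is equivalent to the continuum hypothesis. In characteristic $0$ the quotients are always elementary extensions of $k$ with generic derivations, even when $k$ carries extra structure such as that of $\Rb_{\mathrm{an}}$.

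We then prove the same results for smooth functions on $\Rb^m$, with null sets in place of meager sets. For smooth functions and meager sets, existential closedness holds when $m=1$ and fails when $m\geq 3$.

We finish by applying these theorems to Hanson's questions.
\end{abstract}

\maketitle

\section*{Introduction}

Existentially closed differential fields are easy to obtain from a chain argument and hard to find among actual functions. Spodzieja \cite{Spodzieja} built examples from Nash functions with specially chosen derivations, and Le\'on S\'anchez and Tressl \cite{LST} built examples from iterated formal power series. Recently Hanson found one in which the derivation is just $d/dz$. Write $\Kden$ for the ring of meromorphic functions on dense open subsets of $\Cb$, where two functions are identified if they agree on a dense open set. Write $\cfr=2^{\aleph_0}$.

\begin{thm}[Hanson \cite{Hanson}]\label{thm:Hanson}
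Every quotient of $\Kden$ by a maximal ideal is a saturated differentially closed field of cardinality $\cfr$. Hence all of these quotients are isomorphic.
\end{thm}

Such a quotient can be pictured as the stalk at a generic point, or, in Hanson's image, as a stalk of hay drawn from a haystack. The construction involves four choices: a field, a dimension, a class of functions, and a notion of small set.

\begin{center}
Which of these choices does Theorem~\ref{thm:Hanson} depend on?
\end{center}

We will see that the dimension and the characteristic do not matter. Among complete valued fields with a countable dense subset, the algebraically closed ones all satisfy Theorem~\ref{thm:Hanson} in every dimension. For each of the others, its saturation and uniqueness assertions are equivalent to the continuum hypothesis, $\CH$ (Theorem~\ref{thm:main}). In characteristic $0$, existential closedness survives over all of these fields, relative to the first-order theory of the field and of suitable expansions of it (Theorem~\ref{thm:generic}).

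The last two choices interact. Smooth functions modulo meager sets work in dimension $1$, but Lewy's unsolvable equation spoils them from dimension $3$ on. Smooth functions modulo \emph{null} sets work in every dimension. The reason is a Lusin-type theorem: a system of algebraic partial differential equations with smooth coefficients that has formal solutions everywhere is satisfied by a smooth function outside a set of arbitrarily small measure (Corollary~\ref{cor:Lusin}).

Several ingredients are not ours. Seidenberg's embedding theorem holds in several complex variables \cite{Seidenberg,PPR}, and together with Hanson's patching argument it would already give existential closedness for holomorphic functions on $\Cb^m$. It gives no control of orderings or valuations, so we use Riquier's passive systems \cite{Riquier} instead. We reprove his existence theorem in a form that covers every absolute value in characteristic $0$. Our notion of generic derivations follows Tressl \cite{Tressl} and Fornasiero and Kaplan \cite{FK}. Rosinger solved analytic equations off a nowhere dense set \cite{Ros90} and smooth equations in algebras of generalized functions with dense singularities \cite{Ros04}. Our construction with cubes and cutoffs is modeled on Alberti's $C^1$ Lusin theorem for gradients \cite{Alberti}. The saturation arguments adapt results on ultrapowers \cite{FHS,FS}.

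Section~\ref{sec:ring} defines the rings, and Section~\ref{sec:closed} proves existential closedness, apart from the local analysis of smooth functions, which is in Section~\ref{sec:smooth}. Section~\ref{sec:questions} answers the questions of \cite{Hanson} and lists the cases that we leave open. Saturation is treated in Appendix~\ref{ap:saturated}.

\section{The ring $\Hc$}\label{sec:ring}

A \emph{Polish valued field} is a field that is complete for a non-trivial absolute value and has a countable dense subset. Examples are $\Rb$ and $\Cb$ (always with the usual absolute value), $\Qb_p$, $\Cb_p$, $\Qb((t))$, $\Fb_p((t))$, and the completion of $\overline{\Fb_p((t))}$. \emph{Analytic} means locally given by a convergent power series. For the inverse function theorem over such fields, and the constant rank theorem in characteristic $0$, see \cite[Part~II]{Serre}.

Fix $m\geq1$. We treat three cases together. Each consists of a field $k$, a space $X$, a sheaf $\Oc$ of $k$-valued functions on $X$, and a $\sigma$-ideal of \emph{negligible} sets.
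\begin{center}
\begin{tabular}{c|llll}
 & $k$ & $X$ & $\Oc$ & negligible\\ \hline
(A) & any Polish valued field & $k^m$ & analytic functions & meager\\
(M) & $\Rb$ or $\Cb$ & $\Rb^m$ & $C^\infty$ functions & Lebesgue null\\
(S) & $\Rb$ or $\Cb$ & $\Rb^m$ & $C^\infty$ functions & meager
\end{tabular}
\end{center}
\emph{Almost everywhere} means outside a negligible set. Any disjoint family of non-negligible Borel sets is countable. A non-empty Borel set $E$ is \emph{thick} if every open set that meets $E$ meets it in a non-negligible set. Every non-negligible Borel set has a thick subset: remove the basic open sets that meet it negligibly.

The partial derivatives are $\partial_1,\dots,\partial_m$. In characteristic $p$, the word `derivative' and the language of differential rings also include the Hasse derivatives, where $\partial_l^{[j]}g(z)$ is the coefficient of $t^j$ in $g(z+te_l)$.

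\begin{lem}\label{lem:thick}
Let $E$ be a Borel subset of an open set $U\subseteq X$. The following conclusions hold at almost every $z\in E$, and at every $z \in E$ if $E$ is thick.
\begin{enumerate}
\item If $g\in\Oc(U)$ vanishes on $E$, then all derivatives of $g$ vanish at $z$.
\item If $g\in\Oc(U)^n$ maps $E$ into an analytic submanifold $Y\subseteq k^n$, then $\partial_lg(z)\in T_{g(z)}Y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In cases (A) and (S), the zero set of $g$ has nowhere dense boundary. In case (M), the set where $g=0\neq\partial_lg$ is locally contained in a smooth hypersurface, so it is null, and we can iterate. The set where a given derivative is non-zero is open, so if it meets a thick set negligibly then it misses that set.

(2) Cover $Y$ by countably many open sets in which it is the zero set of an analytic submersion $h$, and apply (1) to $h\circ g$.
\end{proof}

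\begin{defn}
A Borel function $f:X\to k$ is \emph{piecewise in $\Oc$} if there are countably many disjoint Borel sets $E_i$ covering almost all of $X$, open sets $U_i\supseteq E_i$, and $g_i\in\Oc(U_i)$ with $f=g_i$ on $E_i$. Let $\Hc$ be the ring of these functions modulo equality almost everywhere. Derivatives of $f$ are computed on $E_i$ from $g_i$, which is well defined by Lemma~\ref{lem:thick}.
\end{defn}

In cases (A) and (S), each $E_i$ differs by a meager set from an open subset of $U_i$. By the Baire category theorem these open sets are disjoint and have dense union. So $\Hc$ is the ring of sections of $\Oc$ on dense open sets, modulo agreement on dense open sets. In particular, case (A) with $m=1$ gives Hanson's rings $\Kden$ for $k=\Cb$ and $\Rden$ for $k=\Rb$.

Elements of $\Hc$ can be glued along any countable Borel partition of $X$. We will often use this in the following form.

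\begin{lem}\label{lem:patch}
Let $E$ be Borel, and consider a condition on a point $z$ and the values at $z$ of finitely many derivatives of an $n$-tuple of functions. Suppose that every non-negligible Borel subset of $E$ has a non-negligible Borel subset on which some local section of $\Oc^n$ satisfies the condition. Then some $f\in\Hc^n$ satisfies it almost everywhere on $E$.
\end{lem}
\begin{proof}
A maximal disjoint family of such subsets is countable and covers almost all of $E$. Glue the sections and extend by $0$.
\end{proof}

Each $f\in\Hc$ generates the same ideal as the indicator function $\one_{\{f\neq0\}}$. By Lemma~\ref{lem:thick}, every derivative of $f$ is a multiple of this indicator, so every ideal of $\Hc$ is a differential ideal. A maximal ideal $\mfr$ determines an ultrafilter $\Uc=\{E:\one_E\notin\mfr\}$ of Borel sets, and
\[
f\in\mfr\iff\{z:f(z)=0\}\in\Uc.
\]
Every ultrafilter of Borel sets with no negligible member arises in this way.

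\section{$\Hc/\mfr$ is existentially closed}\label{sec:closed}

From now on $\mfr$ is a maximal ideal, $\Uc$ is its ultrafilter, and $F=\Hc/\mfr$. We use the same letter for an element of $F$ and for a function representing it. The \emph{good cases} are (A), (M), and (S) with $m=1$. Until Section~\ref{sec:charp}, $k$ has characteristic $0$.

\subsection{Passive systems}

Fix $n\geq 1$ and let $\Theta=\Nb^m\times\{1,\dots,n\}$. For $\theta=(\alpha,i)$ and $u=(u_1,\dots,u_n)$, write $|\theta|=|\alpha|$, $\theta+\gamma=(\alpha+\gamma,i)$, and $\partial^\theta u=\partial^\alpha u_i$. We say that $\theta+\gamma$ \emph{lies above} $\theta$ for $\gamma \in \Nb^m$; the terms \emph{upward closed} and \emph{minimal} refer to this partial order. The symbol $<$ denotes the total order given by comparing $(|\alpha|,i,\alpha_1,\dots,\alpha_m)$ lexicographically. It has order type $\omega$, and $\eta<\theta$ implies $\eta+e_l<\theta+e_l$. For $P\subseteq\Theta$ let $P_r=\{\pi\in P:|\pi|\leq r\}$ and $\partial^Pu=(\partial^\pi u)_{\pi\in P}$. Let $j^ru=\partial^{\Theta_r}u$.

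\begin{defn}
Let $r\geq2$, let $I\subseteq\Theta$ be an upward closed set whose minimal elements have order at most $r/2$, and let $P=\Theta\setminus I$. Let $E$ be a thick subset of an open set $U\subseteq X$, and let $V\subseteq k^{P_r}$ be an open polydisc with coordinates $y_\pi$. A \emph{passive system over $E$} is a family of functions $G_\theta:U\times V\to k$, for $\theta\in\Theta_r$, with the two properties below. The functions are analytic in case (A). Otherwise they are smooth, and holomorphic in $y$ if $k=\Cb$.
\begin{enumerate}
\item[(P1)] $G_\pi=y_\pi$ for $\pi\in P$. For $\theta\in I$, $G_\theta$ involves only $z$ and the $y_\pi$ with $\pi<\theta$.
\item[(P2)] $D_lG_\theta=G_{\theta+e_l}$ on $E\times V$ for $|\theta|<r$ and $l\leq m$, where
\[
D_l=\frac{\partial}{\partial z_l}+\sum_{\pi\in P}G_{\pi+e_l}\frac{\partial}{\partial y_\pi}.
\]
\end{enumerate}
A local section $u$ of $\Oc^n$ \emph{solves the system at $z$} if $\partial^{P_r}u(z)\in V$ and $\partial^\theta u(z)=G_\theta(z,\partial^{P_r}u(z))$ for all $\theta\in\Theta_r$.
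\end{defn}

Note that (P2) is only required over $E$, which in case (M) may be nowhere dense. Let $V^\infty=V\times k^{P\setminus P_r}$.

\begin{lem}\label{lem:formal}
A passive system extends to a family $(G_\theta)_{\theta\in\Theta}$ of functions of the same kind on $U\times V^\infty$ for which \textup{(P1)} and \textup{(P2)} hold for all $\theta$. For $w=(z_0,y)\in E\times V^\infty$, the formal series $u^w\in k[[z-z_0]]^n$ defined by $\partial^\theta u^w(z_0)=G_\theta(w)$ satisfies
\begin{equation}\label{eq:formal}
\partial^\theta u^w=G_\theta(z,\partial^Pu^w)\qquad(\theta\in\Theta),
\end{equation}
where $G_\theta$ stands for its Taylor series at $w$.
\end{lem}
\begin{proof}
Write $\equiv$ for equality on $E\times V^\infty$. By Lemma~\ref{lem:thick}, this relation is preserved by all partial derivatives. Let $|\theta|>r$. Suppose that $G_\eta$ has been defined for $\eta<\theta$, and that $D_lG_\eta\equiv G_{\eta+e_l}$ whenever $\eta+e_l<\theta$. For $\eta\in P$ this identity holds by the definition of $D_l$. So if $\theta\in P$, we just put $G_\theta=y_\theta$.

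If $\theta\in I$, the set $J=\{l:\theta-e_l\in I\}$ is non-empty. For $l\in J$, the function $\Phi_l=D_lG_{\theta-e_l}$ is already defined and involves only $z$ and the $y_\pi$ with $\pi<\theta$. We can take any $\Phi_l$ as $G_\theta$ once we know that $\Phi_j\equiv\Phi_l$ for distinct $j,l\in J$. If $\eta=\theta-e_j-e_l$ is in $I$, then
\[
\Phi_l-\Phi_j\equiv D_lD_jG_\eta-D_jD_lG_\eta=\sum_{\pi<\eta}(D_lG_{\pi+e_j}-D_jG_{\pi+e_l})\frac{\partial G_\eta}{\partial y_\pi}\equiv0,
\]
because $\pi+e_j+e_l<\theta$. In general, $\theta-e_j$ and $\theta-e_l$ lie above minimal elements $\mu$ and $\mu'$ of $I$. The least index above both $\mu$ and $\mu'$ has order at most $r<|\theta|$, so some $\theta-e_h$ lies above both. Either $h=j$ or $\theta-e_h-e_j$ lies above $\mu$, so $\Phi_h\equiv\Phi_j$. Likewise $\Phi_h\equiv\Phi_l$.

For the second assertion, let $R_\theta=G_\theta(z,\partial^Pu^w)-\partial^\theta u^w$. These series have no constant term. Since $D_lG_\theta-G_{\theta+e_l}$ has zero Taylor series at $w$, the chain rule gives
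\[
\partial_lR_\theta=R_{\theta+e_l}-\sum_{\pi}\frac{\partial G_\theta}{\partial y_\pi}(z,\partial^Pu^w)\,R_{\pi+e_l}.
\]
So if all the $R_\theta$ vanish to order $d$, then they all vanish to order $d+1$.
\end{proof}

\begin{prop}\label{prop:solve}
In the good cases, every passive system over $E$ is solved by some local section of $\Oc^n$ at all points of some non-negligible Borel subset of $E$.
\end{prop}

We prove case (A) here and the smooth cases in Section~\ref{sec:smooth}. Over $\Rb$ and $\Cb$, case (A) is Riquier's theorem, and the rescaling below comes from its classical proof.

\begin{proof}[Proof in case \textup{(A)}]
Translate so that $0\in E$. Take $w=(0,y)$ with $y_\pi=0$ for $|\pi|>r$, and let $u=u^w$. It is enough to show that $u$ converges, since it then solves the system near $0$, and $E$ is thick.

Each $\theta\in I$ of order $r+1$ has the form $\eta+e_l$ with $\eta\in I$. Differentiating \eqref{eq:formal} for $\eta$ gives
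\begin{equation}\label{eq:quasi}
\partial^\theta u=\sum_{\sigma<\theta,\ |\sigma|=r+1}A_{\theta\sigma}\,\partial^\sigma u+B_\theta,
\end{equation}
where $A_{\theta\sigma}$ and $B_\theta$ are convergent power series in the $z_l$ and in the series $v_\zeta=\partial^\zeta u-\partial^\zeta u(0)$ for $|\zeta|\leq r$.

Let $q=r+2$ and $t\in k$ with $0<|t|<1$. Replace $u_i(z)$ by $t^{iq^m}u_i(t^{q^{m-1}}z_1,\dots,t^{q^0}z_m)$. This multiplies $\partial^{(\alpha,i)}u$ by $t$ to the power $iq^m+\sum_l\alpha_lq^{m-l}$. On indices of order $r+1$ that exponent is strictly increasing for $<$. So the form of \eqref{eq:quasi} is preserved, and each constant term $A_{\theta\sigma}(0)$ is multiplied by a positive power of $t$. We may therefore assume that $\sum_{\theta,\sigma}|A_{\theta\sigma}(0)|\leq\frac14$.

Let $\nu_d=d!$ if $k$ is Archimedean and $\nu_d=1$ otherwise. For $g\in k[[z]]$ and $0<\rho\leq1$, put
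\[
|g|_d=\frac1{\nu_d}\max_{|\gamma|=d}|\partial^\gamma g(0)|,\qquad \|g\|_N=\sum_{d\leq N}|g|_d\,\rho^d.
\]
The Leibniz rule gives $|gh|_d\leq\sum_{e\leq d}|g|_e|h|_{d-e}$. In the Archimedean case this uses $\sum_{|\beta|=e}\binom\gamma\beta=\binom de$, and otherwise it uses the ultrametric inequality. Hence $\|\cdot\|_N$ is a submultiplicative seminorm.

Let $c_d=\max_{|\sigma|=r+1}|\partial^\sigma u|_d$ and $S_N=\sum_{d\leq N}c_d\rho^d$, with $S_{-1}=0$. An index of order greater than $r$ either is in $P$, in which case that derivative of $u$ vanishes at $0$, or lies above an element of $I$ of order $r+1$. So \eqref{eq:quasi} yields
\begin{equation}\label{eq:S}
S_N\leq\sum_{\theta\in I,\ |\theta|=r+1}\|\partial^\theta u\|_N\leq S_N\sum_{\theta,\sigma}\|A_{\theta\sigma}\|_N+\sum_\theta\|B_\theta\|_N.
\end{equation}
Put $M=2+2\sum_\theta|B_\theta(0)|$ and $C=\max_{|\zeta|\leq r}|\partial^\zeta u(0)|$, and suppose that $S_{N-1}\leq M$. For $|\zeta|\leq r$ and $j=r+1-|\zeta|$, we have $|v_\zeta|_d\leq C$ if $1\leq d<j$, and $|v_\zeta|_d\leq c_{d-j}$ if $d\geq j$. Thus $\|v_\zeta\|_N\leq\rho(rC+M)$, and also $\|z_l\|_N\leq\rho$. If $\rho$ is small enough, independently of $N$, it follows that $\sum\|A_{\theta\sigma}\|_N\leq\frac12$ and $\sum\|B_\theta\|_N\leq M/2$. Then $S_N\leq M$ by \eqref{eq:S}.

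By induction, $c_d\leq M\rho^{-d}$ for all $d$, so $|\partial^\gamma u_i(0)|/\nu_{|\gamma|}$ grows at most geometrically in $|\gamma|$. So does $\nu_{|\gamma|}/|\gamma!|$: it is at most $m^{|\gamma|}$ in the Archimedean case, at most $|p|^{-|\gamma|}$ in residue characteristic $p$, and equal to $1$ in residue characteristic $0$. Therefore $u$ converges.
\end{proof}

\subsection{Stratified structures}

Let $\kk$ be an expansion of the field $k$ by relations, in a language $\Lc$. Extra functions are represented by their graphs. `Definable' means definable in $\kk$ with parameters.

\begin{defn}
A \emph{stratum} is a non-empty definable set $Y\subseteq k^n$ that is a locally closed analytic submanifold of pure dimension and whose tangent bundle $TY\subseteq k^{2n}$ is definable. The structure $\kk$ is \emph{stratified} if every definable set is a finite union of strata. A derivation $\delta$ of an elementary extension $L\succeq\kk$ is \emph{tangential} if $(c,\delta c)\in TY(L)$ for every stratum $Y$ and every $c\in Y(L)$.
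\end{defn}

If $Y_0\subseteq Y$ are strata, then $TY_0\subseteq TY$. So tangentiality can be checked on any family of strata whose finite unions give all definable sets. We need two classes of examples.

\begin{fact}\label{fact:examples} $ $
\begin{enumerate}
\item A Polish valued field of characteristic $0$, as a pure field, is stratified. Its tangential derivations are the $k$-linear ones.
\item An o-minimal expansion of $\Rb$ with analytic cell decomposition, such as $\Rb_{\mathrm{an}}$ or $\Rb_{\mathrm{an},\exp}$ \cite{DM}, is stratified. Its tangential derivations are those that satisfy the chain rule for all definable $C^1$ functions on open sets. These are the $T$-derivations of \cite{FK}, where $T$ is the elementary diagram of $\kk$.
\end{enumerate}
\end{fact}
\begin{proof}
(1) The field is $\Rb$, $\Cb$, or Henselian. By \cite[Theorems~B(1) and~C]{WY}, every definable set is a finite union of definable \'etale open subsets of the sets of $k$-points of smooth irreducible varieties. \'Etale open sets are open for the absolute value by the inverse function theorem. So these sets are strata, with the algebraic tangent bundle, and $k$-linear derivations are tangent to them. The converse holds because points are strata.

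(2) Analytic cells are strata. Up to a permutation of coordinates, each is the graph of a definable analytic map on an open set, so the chain rule implies tangentiality. Conversely, the graph of a definable $C^1$ function $g$ is a finite union of strata whose tangent spaces lie in the graph of $dg$.
\end{proof}

Assume from now on that $\kk$ is stratified. Let $L\succeq\kk$ and $c\in L^n$. A \emph{locus} of $c$ is a stratum $Y$ of least dimension with $c\in Y(L)$, and $\dim(c)$ is that dimension. If $Y$ is a locus and $Z$ is definable with $c\in Z(L)$, then $Y\cap Z$ contains a locus, which must be open in $Y$. So a locus can be shrunk until it satisfies any given definable condition that holds at $c$. In particular, the tangent space $T_c\subseteq L^n$ to a locus at $c$ does not depend on the locus.

\begin{lem}\label{lem:locus}
Let $\pr$ be a coordinate projection and let $Y'$ be a locus of $\pr(c)$. Then $\pr$ maps some locus of $c$ submersively into $Y'$. In particular, $\pr(T_c)=T_{\pr(c)}$.
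\end{lem}
\begin{proof}
Shrink a locus $Y$ of $c$ so that $\pr(Y)\subseteq Y'$ and $\pr$ has constant rank $e$ on $Y$. By the constant rank theorem and second countability, $\pr(Y)$ is a countable union of $e$-dimensional submanifolds of $Y'$. It also contains a locus of $\pr(c)$, which is open in $Y'$. The Baire category theorem gives $e=\dim Y'$.
\end{proof}

Say that $x\in L$ \emph{depends on} $S\subseteq L$ if $\dim(c,x)=\dim(c)$ for some finite tuple $c$ from $S$. By Lemma~\ref{lem:locus}, the dimension of a subtuple of a tuple $e$ is the rank of the corresponding coordinate functionals on $T_e$. So dependence is linear dependence of these functionals, computed in any long enough tuple. It is therefore monotone and transitive.

\begin{lem}\label{lem:depend}
If $\delta$ is tangential and $x$ depends on $c$, then $\delta x$ depends on $(c,\delta c)$.
\end{lem}
\begin{proof}
First, an element $y$ that is definable over a tuple $e$ depends on $e$. Indeed, some locus of $(e,y)$ projects both injectively and submersively into a locus of $e$, so the two dimensions agree.

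Now $T_{(c,x)}\to T_c$ is injective and $(\delta c,\delta x)\in T_{(c,x)}$. So $\delta x$ is definable over $(c,x,\delta c)$, and transitivity finishes the proof.
\end{proof}

Make $F$ an $\Lc$-structure by declaring that a relation holds of a tuple $f$ if it holds of $f(z)$ for all $z$ in some member of $\Uc$. Definable sets are Borel, so this makes sense.

\begin{prop}\label{prop:Los}
For every $\Lc$-formula $\varphi$ and tuple $f$, we have $F\models\varphi(f)$ if and only if $\{z:\kk\models\varphi(f(z))\}\in\Uc$. Hence $\kk\preceq F$, and the derivations $\partial_l$ of $F$ are tangential.
\end{prop}
\begin{proof}
Induct on $\varphi$. The only step that needs an argument is finding a witness for an existential quantifier. Let $Z\subseteq k^{n+1}$ be definable, and let $\pr$ forget the last coordinate. By Lemma~\ref{lem:locus} and compactness, $Z$ is a finite union of strata, each of which projects submersively into a stratum. Submersions have local analytic sections. So $\pr(Z)$ is a disjoint union of countably many Borel sets $W_i$, for each of which there is an analytic function $s_i$ on a neighborhood of $W_i$ in $k^n$ with $(x,s_i(x))\in Z$ for all $x\in W_i$. Gluing the functions $s_i\circ f$ on the sets $f^{-1}(W_i)$ gives the witness. Tangentiality follows from Lemma~\ref{lem:thick}(2).
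\end{proof}

\subsection{From abstract solutions to functions}

\begin{thm}\label{thm:generic}
Assume that we are in a good case, that $k$ has characteristic $0$, and that $\kk$ is stratified. Let $L$ be an elementary $\Lc$-extension of $F$ with commuting tangential derivations extending $\partial_1,\dots,\partial_m$. Let $\varphi$ be an $\Lc$-formula with parameters in $F$. If $L\models\varphi(j^ra)$ for some $a\in L^n$, then $F\models\varphi(j^rf)$ for some $f\in F^n$.

In particular, if $k$ is algebraically closed, then $F$ is a model of $\DCF_{0,m}$, the theory of existentially closed fields of characteristic $0$ with $m$ commuting derivations.
\end{thm}
\begin{proof}
Write $\partial_l$ for the derivations of $L$ as well, and let $a_\theta=\partial^\theta a$. Let $I$ be the set of $\theta$ such that $a_\theta$ depends on $F\cup\{a_\eta:\eta<\theta\}$, and let $P=\Theta\setminus I$. By Lemma~\ref{lem:depend}, $I$ is upward closed. It has finitely many minimal elements by Dickson's lemma. Increase $r$ so that $r\geq2$ and these elements have order at most $r/2$.

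Choose a finite tuple $b$ from $F$ that contains the parameters of $\varphi$ and is such that, for each $\theta\in I_r$, the element $a_\theta$ depends on $b$ together with the $a_\pi$ for $\pi\in P$ and $\pi<\theta$. Let $b'=(\partial_1b,\dots,\partial_mb)$ and $c=(b,b',j^ra)$. Write $(x,x',(y_\theta)_{\theta\in\Theta_r})$ for the corresponding coordinates, where $x'=(x'_1,\dots,x'_m)$. By the choice of $P$ and $b$,
\[
\dim(c)=\dim(b,b',\partial^{P_r}a)=\dim(b,b')+|P_r|.
\]
So if $B$ is a locus of $(b,b')$, then $B\times k^{P_r}$ is a locus of $(b,b',\partial^{P_r}a)$. By Lemma~\ref{lem:locus}, $c$ has a locus $Y$ for which the projection $Y\to B\times k^{P_r}$ is a local isomorphism. Shrink $Y$ so that the following hold at each of its points.
\begin{enumerate}
\item[(i)] The tuple $(y_\theta)$ satisfies $\varphi$, with $x$ in place of $b$.
\item[(ii)] For $\theta\in I_r$, the functional $dy_\theta$ on the tangent space is a linear combination of the components of $dx$ and the $dy_\pi$ with $\pi\in P$ and $\pi<\theta$.
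\item[(iii)] For each $l$ there is a tangent vector $v$ with $dx(v)=x'_l$ and $dy_\theta(v)=y_{\theta+e_l}$ for all $|\theta|<r$.
\end{enumerate}
This is possible because these conditions are definable and hold at $c$; for (iii), take $v=\partial_lc$.

Let $B_0\subseteq B$ be the projection of $Y$. Since $F\preceq L$, we have $(b,b')\in B_0(F)$. So the set $E_0=\{z:(b(z),b'(z))\in B_0\}$ is in $\Uc$.

Fix a point of $B_0$ and a point of $Y$ above it. Invert the local isomorphism there, and compose with a local analytic retraction onto $B$. This gives an open polydisc $W$ around the point of $B_0$, an open polydisc $V\subseteq k^{P_r}$, and power series $H=(H_\theta)_{\theta\in\Theta_r}$ converging on $W\times V$, with $H_\pi=y_\pi$ for $\pi\in P_r$ and
\[
(x,x',H(x,x',y))\in Y\quad\text{for all }(x,x')\in B\cap W\text{ and }y\in V.
\]
By (ii), $\partial H_\theta/\partial y_\pi$ vanishes on $(B\cap W)\times V$ whenever $\theta\in I_r$ and $\pi>\theta$. So we may freeze these variables in $H_\theta$ at the center of $V$ without changing the values of $H$ on $(B\cap W)\times V$. Countably many such polydiscs $W$ cover $B_0$.

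Now let $E_1\subseteq E_0$ be Borel and non-negligible. We can find a thick $E\subseteq E_1$, an open $U\supseteq E$, and a tuple $\beta$ from $\Oc(U)$ such that $(b,b')=(\beta,\beta')$ on $E$ and $(\beta,\beta')$ maps $U$ into one of the polydiscs $W$. Here $\beta'=(\partial_1\beta,\dots,\partial_m\beta)$. Put
\[
G_\theta(z,y)=H_\theta(\beta(z),\beta'(z),y),\qquad \Gamma(z,y)=(\beta(z),\beta'(z),G(z,y)).
\]
Then $\Gamma(E\times V)\subseteq Y$, and (P1) holds.

To check (P2), fix $(z,y)\in E\times V$ and $\theta\in I$ with $|\theta|<r$. By (ii), on the tangent space to $Y$ at $\Gamma(z,y)$ there is a relation
\[
dy_\theta=\lambda\cdot dx+\sum_{\pi\in P,\ \pi<\theta}\mu_\pi\,dy_\pi.
\]
The vectors $\partial\Gamma/\partial y_\pi$ are tangent to $Y$, and so are the vectors $\partial\Gamma/\partial z_l$ by Lemma~\ref{lem:thick}(2). Evaluating the relation on them gives $\partial G_\theta/\partial y_\pi=\mu_\pi$ and $\partial G_\theta/\partial z_l=\lambda\cdot\partial_l\beta(z)$. Evaluating it on the vector $v$ from (iii) then gives
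\[
G_{\theta+e_l}=\lambda\cdot\partial_l\beta(z)+\sum_\pi\mu_\pi G_{\pi+e_l}=D_lG_\theta
\]
at $(z,y)$. So $G$ is a passive system over $E$.

By Proposition~\ref{prop:solve}, some local section $u$ satisfies $(b(z),b'(z),j^ru(z))\in Y$ on a non-negligible Borel subset of $E_1$. By Lemma~\ref{lem:patch}, some $f\in\Hc^n$ satisfies this condition almost everywhere on $E_0$. Now (i) and Proposition~\ref{prop:Los} give $F\models\varphi(j^rf)$.

Finally, let $k$ be algebraically closed and let $\kk$ be the pure field. Then $F$ is algebraically closed. The algebraic closure of any differential field extension of $F$ is an elementary extension of the field $F$, and its derivations are tangential by Fact~\ref{fact:examples}. So $F$ is existentially closed.
\end{proof}

\subsection{Positive characteristic and saturation}\label{sec:charp}

Let $\SCH_{p,m}$ be the theory of separably closed fields $K$ of characteristic $p$ with $m$ commuting iterative Hasse derivations such that $[K:K^p]=p^m$ and $\bigcap_l\ker\partial_l=K^p$. Ziegler \cite{Ziegler} showed that it is complete and is the model companion of the theory of fields of characteristic $p$ with $m$ commuting iterative Hasse derivations.

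\begin{prop}\label{prop:charp}
In case \textup{(A)}, if $k$ is algebraically closed of characteristic $p$, then $F\models\SCH_{p,m}$, and the theory of $F$ is stable.
\end{prop}
\begin{proof}
Lift a monic separable polynomial over $F$ to a monic polynomial over $\Hc$. Its discriminant is non-zero on some member of $\Uc$. At each point of that set it has a simple root in $k$, and simple roots are locally analytic functions of the coefficients. Lemma~\ref{lem:patch} gives a root in $F$. So $F$ is separably closed.

Let $\alpha$ range over $\{0,\dots,p-1\}^m$. A convergent series $\sum c_\gamma(z-z_0)^\gamma$ equals $\sum_\alpha(z-z_0)^\alpha g_\alpha^p$, where $g_\alpha=\sum_\gamma c_{\alpha+p\gamma}^{1/p}(z-z_0)^\gamma$ also converges. Since $k$ is perfect, it can be rewritten as $\sum_\alpha z^\alpha h_\alpha^p$ with $h_\alpha$ analytic near $z_0$. By Lemma~\ref{lem:patch}, every element of $F$ has this form with $h_\alpha\in F$. If $\alpha$ has the largest order among the indices with $h_\alpha\neq0$, then $\partial^\alpha$ sends the sum to $\alpha!\,h_\alpha^p\neq0$. Hence the $z^\alpha$ form a basis of $F$ over $F^p$, and $\bigcap_l\ker\partial_l=F^p$.

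If $q>j$ is a power of $p$, then $\partial_l^{[j]}$ is $F^q$-linear, and finitely many monomials in $z$ form a basis of $F$ over $F^q$. So the Hasse derivatives are definable in the field $F$ from the parameters $z_1,\dots,z_m$. Separably closed fields are stable \cite{Wood}.
\end{proof}

We can now state the full extension of Theorem~\ref{thm:Hanson}. Its proof is completed in Appendix~\ref{ap:saturated}.

\begin{thm}\label{thm:main}
Fix a good case, and regard the quotients of $\Hc$ by maximal ideals as differential fields. They are $\aleph_1$-saturated, elementarily equivalent, and of cardinality $\cfr$.
\begin{enumerate}
\item If $k$ is algebraically closed, then every quotient is a saturated model of $\DCF_{0,m}$ or $\SCH_{p,m}$. Its isomorphism type depends only on $m$ and the characteristic of $k$.
\item Suppose that $k$ is not algebraically closed. If $\CH$ holds, then the quotients are saturated and isomorphic to each other. If $\CH$ fails, then they fall into $2^{\cfr}$ isomorphism classes, even as pure fields, and so they are not all saturated.
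\end{enumerate}
\end{thm}

\section{Smooth hay: Category, measure, and Lewy's equation}\label{sec:smooth}

\subsection{Meager sets}

\begin{proof}[Proof of Proposition~\ref{prop:solve} in case \textup{(S)} with $m=1$]
The set $E$ is dense in some open interval $J\subseteq U$, so (P2) holds on $J\times V$ by continuity. Near a point of $E\cap J$, solve the ordinary differential equations $y_\pi'=G_{\pi+e_1}(z,y)$ for $|\pi|<r$ and $y_\pi'=0$ for $|\pi|=r$, with initial value in $V$. By (P2), the derivative of $G_\theta(z,y(z))$ is $G_{\theta+e_1}(z,y(z))$ when $|\theta|<r$. So the functions $u_i(z)=G_{(0,i)}(z,y(z))$ solve the system near that point.
\end{proof}

In higher dimensions there is a classical obstruction.

\begin{fact}[Lewy \cite{Lewy}]\label{fact:Lewy}
There is a smooth $g:\Rb^3\to\Cb$ such that the equation
\[
\partial_1u+i\partial_2u-2i(z_1+iz_2)\partial_3u=g
\]
has no smooth solution on any non-empty open set.
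\end{fact}

\begin{prop}\label{prop:Lewy}
Let $m\geq3$ and $k\in\{\Rb,\Cb\}$. No quotient in case \textup{(S)} is elementarily equivalent, as a differential field, to a quotient in case \textup{(A)}.
\end{prop}
\begin{proof}
Consider the first-order statement that $\partial_1u+a_2\partial_2u+a_3\partial_3u=g$ has a solution in $F(i)$ for all $a_2,a_3,g\in F(i)$. It holds in case (A) by the Cauchy--Kovalevskaya theorem and Lemma~\ref{lem:patch}. If it held in case (S), then a smooth function would satisfy Lewy's equation on a non-meager subset of $\Rb^m$, and hence on a non-empty open set. Fixing $z_4,\dots,z_m$ would contradict Fact~\ref{fact:Lewy}.
\end{proof}

\subsection{Null sets}

A closed set of positive measure need not have interior, and this leaves room to avoid Fact~\ref{fact:Lewy}. We place a Taylor polynomial of a formal solution on each dyadic cube, correct it on the subcubes, and confine the cutoff errors to thin strips along the faces.

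\begin{proof}[Proof of Proposition~\ref{prop:solve} in case \textup{(M)}]
Extend the system by Lemma~\ref{lem:formal}. Fix a closed dyadic cube $K\subseteq U$ such that $E\cap K$ has positive measure. Write $\|y\|=\sup_{\pi\in P}|y_\pi|$. Fix $y^0\in V^\infty$ and $\varepsilon>0$ such that $\Omega=\{y:\|y-y^0\|\leq2\varepsilon\}$ is contained in $V^\infty$. Each $G_\theta$ involves only finitely many variables, so each of its derivatives is bounded on $K\times\Omega$.

For $w=(z,y)\in(E\cap K)\times\Omega$, let $\tau^N_w$ be the Taylor polynomial of $u^w$ of degree $N$. Given $z'\in E\cap K$, the \emph{$N$-transport of $w$ to $z'$} is $w'=(z',y')$, where $y'_\pi=\partial^\pi\tau^N_w(z')$ for $|\pi|\leq N$, and $y'_\pi=y_\pi$ otherwise.

We claim that for each $N\geq r$ there is a constant $C_N$ with the following property. Let $Q\subseteq K$ be a cube of side $h\leq\varepsilon/C_N$, let $z,z'\in E\cap Q$, and let $\|y-y^0\|\leq\varepsilon$. Then for $|\theta|\leq N$ and $N'\in\{N,N+1\}$,
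\begin{align}
\sup_Q|\partial^\theta\tau_w^N-G_\theta(w)|&\leq C_Nh,\label{eq:a}\\
\sup_Q|\partial^\theta(\tau_{w'}^{N'}-\tau_w^N)|&\leq C_Nh^{N+1-|\theta|}.\label{eq:b}
\end{align}
The coefficients of $\tau^N_w$ are bounded in terms of $N$, which gives \eqref{eq:a}. In particular $\|y'-y\|\leq C_Nh\leq\varepsilon$, so $y'\in\Omega$. For the same reason, the functions
\[
R_\theta(x)=G_\theta(x,\partial^{P_N}\tau_w^N(x))-\partial^\theta\tau_w^N(x)\qquad(|\theta|\leq N)
\]
are defined on $Q$, and their derivatives of order at most $N+1$ are bounded in terms of $N$. Since $G_\theta$ involves only the $y_\pi$ with $|\pi|\leq|\theta|$, the derivatives of $R_\theta$ of order at most $N-|\theta|$ involve only derivatives of $\tau^N_w$ of order at most $N$. So they vanish at $z$, by \eqref{eq:formal}. Taylor's theorem now gives
\[
\partial^\theta(\tau_{w'}^{N'}-\tau_w^N)(z')=R_\theta(z')=O_N(h^{N+1-|\theta|}).
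\]
The derivatives of $\tau_{w'}^{N'}-\tau_w^N$ of order $N+1$ are $O_N(1)$, and the higher ones are zero. Expanding this polynomial around $z'$ proves \eqref{eq:b}.

Choose integers $N_j\geq r$, for all large $j$, that tend to infinity so slowly that $N_{j+1}\in\{N_j,N_j+1\}$ and $C_{N_j}\leq j$. A closed dyadic cube of side $2^{-j}$ has \emph{level} $j$. Given $j_0$, let $Z$ be the set of points of $K$ that lie within $j^{-2}2^{-j}$ of the boundary of a cube of level $j$, for some $j\geq j_0$. The measure of $Z$ is $O(\sum_{j\geq j_0}j^{-2})$. Take $j_0$ so large that $N_{j_0}$ is defined, the cubes of level $j_0$ tile $K$, $\sum_{j\geq j_0}j2^{-j}\leq\varepsilon$, and $E^*=(E\cap K)\setminus Z$ has positive measure.

From here on, consider only dyadic cubes $Q\subseteq K$ of level at least $j_0$ that meet $E$. Pick $z_Q\in Q\cap E$ for each of them, and define $w_Q=(z_Q,y_Q)$ by recursion. At level $j_0$, put $y_Q=y^0$. If $Q$ has level $j+1$ and parent $\hat Q$, let $w_Q$ be the $N_j$-transport of $w_{\hat Q}$ to $z_Q$. Inductively, \eqref{eq:a} gives $\|y_Q-y_{\hat Q}\|\leq j2^{-j}$ and $\|y_Q-y^0\|\leq\varepsilon$, so the claim applies at every step.

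For $Q$ of level $j$, let $\tau_Q=\tau_{w_Q}^{N_j}$. Choose a smooth function $\chi_Q$, supported in the interior of $Q$ and equal to $1$ near $Q\setminus Z$, whose derivatives of order $s$ are $O_s((j^22^j)^s)$. Put
\[
u=\sum_{Q\text{ of level }j_0}\chi_Q\tau_Q+\sum_{j\geq j_0}\ \sum_{Q\text{ of level }j+1}\chi_Q\,(\tau_Q-\tau_{\hat Q}).
\]
The terms of each inner sum have disjoint supports. For fixed $s$ and large $j$, \eqref{eq:b} bounds the $C^s$ norm of the $j$th inner sum by
\[
O_s\big((j^22^j)^s\cdot j\,2^{-j(N_j+1-s)}\big).
\]
This is summable because $N_j\to\infty$. So $u$ is smooth, and the series can be differentiated term by term.

Let $x\in E^*$, and let $Q_j$ be the cube of level $j$ that contains $x$. Near $x$, the partial sum through level $j$ telescopes to $\tau_{Q_j}$. The points $y_{Q_j}$ converge to some $y\in\Omega$. By \eqref{eq:a},
\[
\partial^\theta u(x)=\lim_j\partial^\theta\tau_{Q_j}(x)=\lim_jG_\theta(w_{Q_j})=G_\theta(x,y)
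\]
for every $\theta$. Taking $\theta\in P$ shows that $y=\partial^Pu(x)$. So $u$ solves the system at every point of $E^*$.
\end{proof}

This completes the proof of Theorem~\ref{thm:generic}. Here is a consequence of case (M) whose statement involves no logic. It applies in particular to Lewy's equation.

\begin{cor}\label{cor:Lusin}
Consider a finite system of polynomial partial differential equations in $n$ unknowns, with coefficients in $C^\infty(\Rb^m,\Cb)$. Suppose that it has a formal power series solution at almost every point. Then for every $\varepsilon>0$, some $u\in C^\infty(\Rb^m,\Cb^n)$ satisfies the system outside a set of measure less than $\varepsilon$.
\end{cor}
\begin{proof}
Work in case (M) with $k=\Cb$. Any finitely many derivatives of the equations, read as algebraic equations in the jet variables, have a common solution at almost every point. By Proposition~\ref{prop:Los}, they have one in $F$. So the system generates a proper differential ideal over $F$, which is contained in a prime differential ideal. By Theorem~\ref{thm:generic}, the system has a solution in $F$.

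Thus every ultrafilter with no negligible member contains a set on which some element of $\Hc^n$ solves the system. By compactness of the space of these ultrafilters, finitely many such sets cover almost all of $\Rb^m$. Gluing gives $f\in\Hc^n$ that solves the system almost everywhere.

In each open unit cube of the integer grid, choose finitely many disjoint compact sets, each contained in a single piece of $f$. We can do this so that their overall union misses a set of measure less than $\varepsilon$. These compact sets have disjoint neighborhoods, so cutoff functions combine the corresponding local sections into one smooth function $u$.
\end{proof}

\section{Consequences and questions}\label{sec:questions}

Theorem~\ref{thm:generic} also identifies the quotients when $k$ is not algebraically closed. Write $m$-$\CODF$ for the model completion of the theory of ordered fields with $m$ commuting derivations \cite{Singer,Riviere,Tressl}. For a complete, model complete o-minimal theory $T$ extending that of real closed fields, Fornasiero and Kaplan \cite{FK} showed that the theory $T^\Delta$ of models of $T$ with $m$ commuting $T$-derivations has a model completion $T^\Delta_G$. Recall that a field is \emph{large} if every curve over it with a smooth rational point has infinitely many rational points; real closed, algebraically closed, and Henselian fields are large. A large differential field is \emph{differentially large} \cite{LST} if it is existentially closed in every differential field extension in which it is existentially closed as a field.

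\begin{cor}\label{cor:theories}
In the good cases, the following hold for every $\mfr$.
\begin{enumerate}
\item If $k$ has characteristic $0$, then $F$ is differentially large.
\item If $k=\Qb_p$, then $F$ is existentially closed among $p$-adically closed fields with $m$ commuting derivations.
\item If $k=\Rb$, then $F$ is a model of $m$-$\CODF$.
\item Let $\kk$ be an o-minimal expansion of $\Rb$ with analytic cell decomposition, and let $T$ be its theory in a language that names every definable set. Then $F\models T^\Delta_G$, and $F$ is NIP in this language together with the derivations.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Largeness is elementary, so $F\succeq k$ is large. Suppose that $F$ is existentially closed as a field in a differential field extension $L_0$. Then $L_0$ embeds over $F$ in an elementary field extension $L$ of $F$. Extend the derivations to $L$ by making a transcendence basis over $L_0$ constant, and apply Theorem~\ref{thm:generic}.

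Parts (2) and (3) follow from Theorem~\ref{thm:generic} and the model completeness of $p$-adically closed and real closed fields. For (3), first pass to the real closure of the given extension.

(4) By Fact~\ref{fact:examples} and Theorem~\ref{thm:generic}, $F$ is an existentially closed model of $T^\Delta$, so it is a model of $T^\Delta_G$. NIP follows as it does for one derivation in \cite{FK}. The $\Lc$-definable closure of all derivatives of a tuple is a model of $T^\Delta$, whose isomorphism type is determined by the $\Lc$-type of those derivatives. Since $T^\Delta_G$ is a model completion, this determines the type of the tuple. By compactness, every formula is equivalent to an $\Lc$-formula in finitely many derivatives of its variables, and such formulas are NIP by o-minimality.
\end{proof}

We can now go through the six questions in \cite[Section~4]{Hanson}, in order.
\begin{enumerate}
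\item $\Rden/\mfr$ is a model of $\CODF$, and it is NIP.
\item Meromorphic functions on $\Cb^m$ give $\DCF_{0,m}$.
\item Smooth and meromorphic functions on $\Rb$ give the same theory, namely the complete theory $\CODF$. By Proposition~\ref{prop:Lewy}, they give different theories on $\Rb^m$ for $m\geq3$.
\item Over $\Qb_p$ we get existentially closed $p$-adically closed differential fields. Over $\Cb_p$ we get the same differential field as over $\Cb$, up to isomorphism.
\item We read the question about $\overline{\Fb_p((t))}$ over the completion of that field, so that power series can be evaluated. The theory is then $\SCH_{p,1}$. The reduct to the first derivation is not a model of $\DCF_p$, because it satisfies $\partial^p=0$.
\item The expansion of $\Rden/\mfr$ by the language of $\Rb_{\mathrm{an}}$ is a model of the corresponding theory $T^\Delta_G$, and it is NIP.
\end{enumerate}
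Hanson also raises the possibility that $\Rden/\mfr$ is saturated. By Theorem~\ref{thm:main}, this holds for all $\mfr$ if and only if $\CH$ holds. Case (M) carries out a version of his suggestion to combine smooth functions with random forcing.

Two cases are not settled by our methods. The first lies between Proposition~\ref{prop:solve} and Proposition~\ref{prop:Lewy}.

\begin{quest}
Does the conclusion of Theorem~\ref{thm:generic} hold in case \textup{(S)} with $m=2$?
\end{quest}

For fields of characteristic $p$ that are not algebraically closed, Theorem~\ref{thm:main} counts the quotients but does not axiomatize their common theory.

\begin{quest}
For $k=\Fb_p((t))$, what is the theory of $\Hc/\mfr$, relative to that of $k$?
\end{quest}

\appendix

\section{When $\Hc/\mfr$ is saturated}\label{ap:saturated}

In this appendix, formulas are in the language of differential rings, which is countable. We have $|F|=\cfr$, because $k\subseteq F$ and there are only $\cfr$ Borel functions $X\to k$.

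The Boolean algebra of Borel sets modulo negligible sets is complete, and each supremum in it is the supremum of a countable subfamily. As in \cite[Section~3]{Hanson} and \cite{Mansfield}, we assign to each formula with parameters in $\Hc$ a value $\bv{\varphi}$ in this algebra. An equation gets the set where it holds, connectives act as Boolean operations, and $\bv{\exists x\,\varphi(x)}=\sup_{f\in\Hc}\bv{\varphi(f)}$.

Induction on $\varphi$ shows that $\bv{f=g}\cap\bv{\varphi(f)}\subseteq\bv{\varphi(g)}$. So, by gluing countably many witnesses, the supremum above is attained. A second induction then shows that
\[
F\models\varphi\iff\bv{\varphi}\in\Uc.
\]

There is a decreasing sequence of sets $X_n\in\Uc$ with empty intersection. Indeed, $\Uc$ contains each member of a countable base or its complement. The chosen sets have at most one point in common, and points are negligible.

\begin{lem}\label{lem:aleph1}
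$F$ is $\aleph_1$-saturated, and its theory does not depend on $\mfr$.
\end{lem}
\begin{proof}
Let $\{\varphi_n(x):n<\omega\}$ be finitely satisfiable in $F$, and let $f_n$ satisfy $\varphi_0,\dots,\varphi_n$. Choose decreasing sets $Y_n\in\Uc$ with $Y_n\subseteq X_n\cap\bigcap_{j\leq n}\bv{\varphi_j(f_n)}$. Let $f$ equal $f_n$ on $Y_n\setminus Y_{n+1}$. Then $Y_j\subseteq\bv{\varphi_j(f)}$ for all $j$, so $f$ realizes the type.

For the second assertion we use Hanson's translation argument. If $\sigma$ is a sentence without parameters, then $\bv{\sigma}$ is invariant under translations of $X$. By the zero--one law for category or for measure, either $\bv\sigma$ or its complement is negligible.
\end{proof}

The next lemma is the analogue of the theorem that stable ultrapowers over $\omega$ are $\cfr$-saturated \cite{FHS}, which goes back to Shelah. It replaces the perfect families of solutions used in \cite{Hanson}, and it does not require superstability.

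\begin{lem}\label{lem:stable}
If the theory of $F$ is stable, then $F$ is saturated.
\end{lem}
\begin{proof}
Let $A\preceq F$ with $|A|<\cfr$, and let $q\in S_1(A)$ be non-algebraic. Choose a countable $A_0\preceq A$ over which $q$ does not fork. By Lemma~\ref{lem:aleph1}, $F$ contains an infinite Morley sequence in $q|A_0$. It is an indiscernible set over $A_0$, and we index it as $(a_s)_{s\in2^{<\omega}}$.

Let $\psi_0,\psi_1,\dots$ list the formulas over $A_0$ that hold of tuples of distinct $a_s$. Choose decreasing sets $Y_n\in\Uc$, with $Y_n\subseteq X_n$, such that $Y_n\subseteq\bv{\psi_j(a_{s_1},\dots,a_{s_d})}$ whenever $j\leq n$ and $s_1,\dots,s_d\in2^n$ are distinct. This imposes only finitely many conditions for each $n$. For $\eta\in2^\omega$, let $b_\eta$ equal $a_{\eta|n}$ on $Y_n\setminus Y_{n+1}$.

Distinct $\eta_1,\dots,\eta_d$ have distinct restrictions to all large $n$, so $Y_n\subseteq\bv{\psi_j(b_{\eta_1},\dots,b_{\eta_d})}$ for large $n$. Thus the $b_\eta$ form an independent family of $\cfr$ realizations of $q|A_0$ over $A_0$.

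By local character, there is a subfamily $S$ of size at most $|A|$ such that $A$ is independent from the whole family over $A_0\cup S$. Any $b_\eta\notin S$ is then independent from $A$ over $A_0$. Since $q|A_0$ is stationary, $b_\eta$ realizes $q$.
\end{proof}

For fields that are not algebraically closed we need two more results.

\begin{fact}\label{fact:unstable} $ $
\begin{enumerate}
\item \textup{(Johnson, Tran, Walsberg, and Ye \cite{JTWY})} A large field with a stable theory is separably closed.
\item \textup{(Farah and Shelah \cite[Theorem~1]{FS})} Suppose that $\CH$ fails. A structure of cardinality at most $\cfr$ in a countable language whose theory is unstable has $2^{\cfr}$ non-isomorphic ultrapowers by non-principal ultrafilters on $\omega$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion was proved above. Recall that elementarily equivalent saturated structures of equal cardinality are isomorphic. The theory $\DCF_{0,m}$ is complete and $\omega$-stable \cite{McGrail}. So (1) follows from Theorem~\ref{thm:generic}, Proposition~\ref{prop:charp}, and Lemma~\ref{lem:stable}. Under $\CH$, (2) follows from Lemma~\ref{lem:aleph1}.

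Now suppose that $k$ is not algebraically closed and that $\CH$ fails. We first show that the field $F$ is unstable. If $k=\Rb$, then $F$ is real closed by Proposition~\ref{prop:Los}. Otherwise $k$ is non-Archimedean. It is not separably closed, since a separably closed, non-trivially valued field is dense in its algebraic closure and $k$ is complete. A polynomial over $k$ with no root in $k$ has no root in $F$, so $F$ is not separably closed either.

The classes of the functions with $|f|\leq1$ everywhere form a proper valuation ring of $F$. This ring is Henselian: apply Hensel's lemma pointwise, note that the resulting simple root is locally analytic in the coefficients, and use Lemma~\ref{lem:patch}. So $F$ is large, and it is unstable by Fact~\ref{fact:unstable}(1).

Choose $\mfr$ so that $\Uc$ contains the open unit ball $B$ of $X$, and choose $t_n\in X$ such that the translates $B+t_n$ are disjoint. The ring homomorphism
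\[
\Hc\to F^\omega,\qquad f\mapsto\big(f(\,\cdot+t_n)+\mfr\big)_{n<\omega},
\]
is surjective, because we can prescribe $f$ independently on each $B+t_n$. Hence every ultrapower of $F$ over $\omega$ is itself a quotient of $\Hc$ by a maximal ideal. By Fact~\ref{fact:unstable}(2), this gives $2^{\cfr}$ non-isomorphic fields. There are no more than that, since $|\Hc|=\cfr$.
\end{proof}

\end{document}
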